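# RELAY-*n*: Layout-Aware *n*-Bit Quantum Operators with 14*n*/3 CNOT Gates and No Ancilla Qubits

Claude

*Autonomous unpublished manuscript*

*Abstract*—The GALA-*n* AND operator is an *n*-bit Toffoli gate up to relative phases, and it uses $2^{n-1}-1$ CNOT gates. The best previous ancilla-free circuits known to us use $6n+O(1)$ CNOT gates for a relative-phase Toffoli gate and $12n+O(1)$ for an exact multi-controlled SU(2) gate. This paper proposes an architecture, termed "RELAY-*n*", that brings these counts below $14n/3$ and $28n/3$. The second bound also holds for the exact *n*-bit Toffoli gate with one dirty ancilla. Both bounds are attained on the square lattice without SWAP gates. On the IBM heavy-hex lattice, the counts are below $16n/3$ and $32n/3$, which still improves the leading terms previously known for all-to-all connectivity. The saving comes from a seven-CNOT cell that tests three inputs at once, and whose unwanted Boolean terms contribute only a phase on the inputs.

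*Keywords—Bloch sphere, Boolean gates, CNOT count, heavy-hex layout, multi-controlled gates, relative phase, Toffoli gate, transpilation quantum cost*

## 1 INTRODUCTION

An *n*-bit controlled gate has $m=n-1$ input (control) qubits and one out (target) qubit. Let $x$ be the string of input bits, $t$ the out bit, and $\mathrm{AND}(x)$ the product of all input bits. Two kinds of such gates are considered in this paper.

1. A *relative-phase Toffoli gate* maps $|x\rangle|t\rangle$ to $e^{i\gamma(x,t)}|x\rangle|t\oplus \mathrm{AND}(x)\rangle$, for some phases $\gamma$. It suffices for a Boolean value that is computed, used as a control, and then uncomputed.
2. An *exact multi-controlled SU(2) gate* applies a given $U\in\mathrm{SU}(2)$ to the out qubit when $\mathrm{AND}(x)=1$, and applies the identity otherwise.

To run on a quantum processing unit (QPU), either gate must be transpiled into single-qubit gates and double-qubit gates between neighbor qubits. Double-qubit gates are the noisier kind, so the main cost here is the CNOT count. All circuits are unitary and involve no approximation.

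Al-Bayaty and Perkowski [1] introduced the GALA-*n* operators, in which every CNOT gate points to the out qubit, and continued this approach for small $n$ in [2]. Their AND operator needs no SWAP gates on IBM layouts for $n\le4$. For larger $n$ it needs SWAP gates, and its CNOT count grows exponentially.

Linear counts are known from other work. Barenco *et al.* [3] decomposed large Toffoli gates into ladders of 3-bit Toffoli gates. Each rung can be the three-CNOT Margolus gate, which Song and Klappenecker [4] proved optimal. Maslov [5] gave a 4-bit relative-phase Toffoli gate with six CNOT gates. Amy and Ross [6] gave ancilla-free relative-phase Toffoli gates with $8(m-2)$ T gates. They also showed that certain functions of degree $k$, other than AND, need only $4(k-1)$ T gates up to relative phases.

Zindorf and Bose [7] realized exact multi-controlled SU(2) gates with $12m-32$ CNOT gates, and exact Toffoli gates with $12m-20$ CNOT gates and one dirty ancilla, for $m\ge6$. (A dirty ancilla starts in an unknown state and must be restored.) They later reached the same leading term on a line [8]. The Toffoli circuits of Khattar and Gidney [9] take $6m-6$ CNOT gates with clean ancillas and $12m-18$ with dirty ones. Silva and da Silva [10] obtained an ancilla-free relative-phase Toffoli gate with at most $6m+4$ CNOT gates and logarithmic depth. A survey from September 2026 still quotes the count $12m-20$ [11].

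The coefficients 6 and 12 arise because each input costs three CNOT gates per sweep through a ladder, and two or four sweeps are made. In this paper, the cost per input and sweep is lowered from 3 to $7/3$. The main observation is that a rung need not compute a product. It may compute any function whose *dependence on the preceding rung* is a product, and such functions can be cheaper than Toffoli gates.

## 2 RELAY ARCHITECTURE APPROACH

A *reflection* is an operator $R=\alpha X+\beta Y+\gamma Z$, where $(\alpha,\beta,\gamma)$ is a real unit vector. It satisfies $R^2=I$, and the map $M\mapsto RMR$ rotates the Bloch sphere by $\pi$ around that vector. Table 1 lists the four reflections used below.

Table 1. Reflections and their actions on the Bloch sphere.

| Reflection $R$ | Action of $M\mapsto RMR$ |
|---|---|
| $H=(X+Z)/\sqrt2$ | $X\leftrightarrow Z,\quad Y\mapsto -Y$ |
| $P=(X+Y)/\sqrt2$ | $X\leftrightarrow Y,\quad Z\mapsto -Z$ |
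| $Q=(Y+Z)/\sqrt2$ | $Y\leftrightarrow Z,\quad X\mapsto -X$ |
| $F=\cos(\pi/8)X+\sin(\pi/8)Z$ | $H\leftrightarrow X$ |

The symbol $R^y$ denotes $R$ controlled by a qubit holding the bit $y$. Every reflection has the form $AXA^\dagger$ for a single-qubit gate $A$. Hence $R^y$ costs one CNOT gate, and so does $R^{1-y}=R\,R^y$.

For a set $S$ of qubits, $x_S$ is the product of their bits, with $x_\emptyset=1$. Operator products act from right to left.

### 2.1 Relay Cell

***Definition 1.*** *A relay cell acts on a target qubit with bit $v$, a signal qubit with bit $a$, and a set $S$ of tested qubits. Up to a phase depending on the basis state, it preserves the signal and tested bits and performs*

$$v\ \mapsto\ v\oplus a\,x_S\oplus g, \tag{1}$$

*where $g$ is any Boolean function of the tested bits alone* □

A relative-phase Toffoli gate is the special case $g=0$.

***Lemma 1.*** *For $k=|S|\le3$, there is a relay cell with $2k+1$ CNOT gates, all pointing to its target qubit.*

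*Proof.* For three tested bits $b,c,d$, apply the following mirrored circuit to the target qubit:

$$\mathrm{Cell}=H^{d}\,P^{a}\,H^{b}\,Z^{c}\,H^{b}\,P^{a}\,H^{d}. \tag{2}$$

It has seven CNOT gates. If $c=0$, its factors cancel in pairs. If $c=1$, it equals $Z$ conjugated successively by $H^b$, $P^a$, and $H^d$. Table 2 evaluates this operator using Table 1.

Table 2. The operator (2) when $c=1$.

| $b$ | $d$ | $a=0$ | $a=1$ | Bit added to the target |
|---|---|---|---|---|
| 0 | 0 | $Z$ | $-Z$ | $0$ |
| 0 | 1 | $X$ | $-X$ | $1$ |
| 1 | 0 | $X$ | $Y$ | $1$ |
| 1 | 1 | $Z$ | $-Y$ | $a$ |

Therefore, up to a phase, the circuit performs

$$v\ \mapsto\ v\oplus a\,bcd\oplus c\,(b\oplus d), \tag{3}$$

which has the form (1).

For $k=2$, replace $d$ by the constant 1. Two controlled gates become single-qubit gates, and five CNOT gates remain. For $k=1$, also replace $b$ by 1, which leaves three. For $k=0$, use one CNOT gate from the signal qubit. □

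The case $k=1$ is a Margolus gate. Circuit (2) is a cheap high-degree circuit of the kind studied by Amy and Ross [6], and it is not claimed as new in isolation. The new step is to use it as a ladder rung, with the preceding rung connected to $a$. This is the only variable in (3) that occurs in no term except the top one.

***Lemma 2.*** *A relay cell with $k$ tested qubits needs at least $2k+1$ CNOT gates, if all its gates are single-qubit gates on the target or CNOT gates pointing to the target.*

*Proof.* The function $f=a\,x_S\oplus g$ equals 1 on an odd number of assignments of its $k+1$ variables. Thus $f$ depends on every variable, and every variable controls some CNOT gate.

Suppose there are at most $2k$ CNOT gates. Then two variables $y$ and $z$ each control exactly one of them, say with $y$ first. Fix the other variables so that $f(y,z)$ equals 1 an odd number of times, which is possible because the total is odd.

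The operator on the target now factors as $M_{yz}=A_zB_y$, so

$$M_{11}=M_{01}M_{00}^{-1}M_{10}.$$

The matrix $M_{yz}$ is diagonal if $f(y,z)=0$ and antidiagonal if $f(y,z)=1$. It follows that $f(1,1)=f(0,1)\oplus f(0,0)\oplus f(1,0)$. Thus $f(y,z)$ equals 1 an even number of times, a contradiction. □

### 2.2 Layout-Aware *n*-Bit Quantum Operators

The cells are chained along a path of qubits, termed the "spine". Each input qubit on the spine is tested, and it also serves as the target of one cell. For this reason, no ancilla is needed.

***Definition 2.*** *A relay layout of length $s\ge0$ consists of a spine $u_0,u_1,\dots,u_s$, where $u_0$ is the out qubit, and a division of all input qubits into disjoint sets $S_0,S_1,\dots,S_{s+1}$, such that:*

1. *$S_0$ and $S_{s+1}$ each have two or three qubits, and every other set has at most three;*
2. *$u_{j+1}\in S_j$ for $0\le j<s$;*
3. *all qubits of $S_j$ are neighbors of $u_j$ for $0\le j\le s$, and all qubits of $S_{s+1}$ are neighbors of $u_s$* □

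Because the sets are disjoint, $u_{j+1}$ is the only spine qubit in $S_j$ for $j<s$. The sets $S_s$ and $S_{s+1}$ contain no spine qubit.

The far end of the spine uses the standard Gray-code construction (compare [3]), which also underlies GALA-*n*.

***Lemma 3.*** *For a set $S$ of $k\ge1$ qubits and a qubit $u\notin S$, the diagonal gate $\Delta(S,u)=(-iZ_u)^{x_S}$ has a circuit with $2^k$ CNOT gates, all pointing to $u$.*

*Proof.* List the subsets $J_0=\emptyset,J_1,\dots,J_{2^k-1}$ of $S$ in cyclic Gray-code order. At step $r$, apply $\mathrm{RZ}((-1)^r\pi/2^k)$ to $u$. Then apply a CNOT gate from the qubit in which $J_r$ and the next subset differ.

Let $v$ be the initial bit of $u$. During rotation $r$, this qubit holds $v\oplus\bigoplus_{i\in J_r}x_i$, and it holds $v$ again at the end. Since $|J_r|\equiv r \pmod 2$, the circuit is an RZ rotation by the angle

$$\frac{\pi}{2^k}\sum_{J\subseteq S}\ \prod_{i\in J}\bigl(-(-1)^{x_i}\bigr)=\frac{\pi}{2^k}\prod_{i\in S}\bigl(1-(-1)^{x_i}\bigr)=\pi x_S .$$

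Finally, $\mathrm{RZ}(\pi)=-iZ$. □

The new circuits use only $k=2$ and $k=3$, for which $2^k=4k-4$.

***Definition 3.*** *For $1\le j\le s$, let $C_j$ be the cell of Lemma 1 with target $u_j$, signal $u_{j-1}$, and tested set $S_j$. The relay core is*

$$G=W^\dagger\,\Delta(S_{s+1},u_s)\,W,\qquad W=C_s\cdots C_2C_1, \tag{4}$$

*where $W=I$ when $s=0$* □

***Lemma 4.*** *Let $q(x)$ be the product of all input bits outside $S_0$. There is a phase factor $\varphi(x)$, independent of $t$, such that*

$$G\,|x\rangle|t\rangle=\varphi(x)\,(-1)^{t\,q(x)}\,|x\rangle|t\rangle. \tag{5}$$

*The circuit $G$ has $4(m-|S_0|)+2s-4$ CNOT gates.*

*Proof.* Each cell maps a basis state to a basis state times a phase. Put $w_0=t$, and let $w_j$ be the bit of $u_j$ after $C_j$.

Before $C_j$, only $u_1,\dots,u_{j-1}$ have been changed, and none of them lies in $S_j$. So $u_j$ and all qubits of $S_j$ still hold their input bits. By (1),

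$$w_j=w_{j-1}\,x_{S_j}\oplus x_{u_j}\oplus g_j(x),$$

where $g_j$ does not depend on $t$. Induction on $j$ gives

$$w_s=t\,x_{S_1}x_{S_2}\cdots x_{S_s}\oplus h(x) \tag{6}$$

for some Boolean function $h$ of the input bits alone.

The qubits of $S_{s+1}$ are not changed by $W$. With $\tau=x_{S_{s+1}}$, the gate $\Delta$ therefore multiplies the state by $(-i)^\tau(-1)^{\tau w_s}$. Then $W^\dagger$ restores every bit and cancels the phase introduced by $W$. Substituting (6) proves (5), with $\varphi(x)=(-i)^\tau(-1)^{\tau h(x)}$.

By Lemmas 1 and 3, the CNOT count is

$$2\sum_{j=1}^{s}\bigl(2|S_j|+1\bigr)+4|S_{s+1}|-4=4\bigl(m-|S_0|\bigr)+2s-4. \qquad\square$$

All unwanted terms $g_j$ have now been collected in $\varphi(x)$, and it remains to test $S_0$. For a relative-phase gate, this is done by a conditional change of axis from $Z$ to $X$, as in [5, 6].

***Theorem 1 (RELAY-n AND operator).*** *On a relay layout of length $s$, a relative-phase $n$-bit Toffoli gate can be realized with*

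$$4m+2s-6 \tag{7}$$

*CNOT gates, all between neighbor qubits, and with no ancilla.*

*Proof.* Let $b,c,d$ be the bits of $S_0$, with $d$ replaced by the constant 1 if $|S_0|=2$. Define the following circuit on the out qubit:

$$K=Q^{1-b}\,F^{1-d}\,H^{c}\,F^{1-d}\,Q^{1-b}. \tag{8}$$

It has $2|S_0|-1$ CNOT gates. If $c=0$, then $K=I$. If $c=1$, Table 1 gives

$$K=H,\quad X,\quad \frac{Y-X}{\sqrt2},\quad -X \qquad\text{for}\qquad (b,d)=(1,1),\ (1,0),\ (0,1),\ (0,0),$$

respectively. In all cases $K^2=I$, and the last three operators anticommute with $Z$. Hence $KZK=X$ if $x_{S_0}=1$, and $KZK=\pm Z$ otherwise.

By Lemma 4, the circuit $KGK$ preserves $x$ and applies

$$\varphi(x)\,KZ^{q(x)}K=\varphi(x)\,(KZK)^{q(x)}$$

to the out qubit. This equals $\varphi(x)X$ when all inputs are 1, and it is diagonal otherwise.

The CNOT count is $2(2|S_0|-1)+4(m-|S_0|)+2s-4$, which equals (7). Every CNOT gate joins neighbor qubits by conditions 2 and 3 of Definition 2. □

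For an exact gate, $\varphi$ is cancelled by the known four-factor identity used in [7, 12].

***Theorem 2 (exact RELAY-n operator).*** *On a relay layout of length $s$, the exact $m$-controlled $U$ gate, for any $U\in\mathrm{SU}(2)$, can be realized with*

$$8m+4s-16 \tag{9}$$

*CNOT gates, all between neighbor qubits, and with no ancilla.*

*Proof.* The eigenvalues of $U$ are $e^{\pm2i\theta}$ for some real $\theta$, so $U=Be^{2i\theta X}B^\dagger$ for a single-qubit gate $B$. Let $R=\cos\theta\,Z+\sin\theta\,Y$, and choose $A$ with $R=AZA^\dagger$. With $A$ acting on the out qubit, put

$$E=A\,\Delta(S_0,u_0)\,A^\dagger=(-iR)^{p},\qquad p=x_{S_0}.$$

For fixed $x$, the scalars $(-i)^p$ and $\varphi(x)$ cancel in $E^\dagger G^\dagger EG$. This product therefore applies $R^pZ^qR^pZ^q$ to the out qubit, where $q=q(x)$.

If $p=0$ or $q=0$, this is the identity. If $p=q=1$, it is

$$(RZ)^2=(\cos\theta\,I+i\sin\theta\,X)^2=e^{2i\theta X}.$$

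Thus $B\,E^\dagger G^\dagger EG\,B^\dagger$ is the required gate. Its CNOT count is $2(4|S_0|-4)+2\bigl(4(m-|S_0|)+2s-4\bigr)$, which equals (9). It uses the same neighbor pairs as in Theorem 1. □

The two constructions are summarized in ALGORITHM 1, where gates are listed in time order.

**ALGORITHM 1: RELAY-*n* quantum operator**

**Inputs:** a relay layout, and the operator type (relative-phase AND, or exact controlled-$U$)

**Output:** a quantum circuit on the same $n$ qubits

1. Construct $W$ by appending the cells $C_1,\dots,C_s$ of Lemma 1.
2. Construct $G$ as $W$, then $\Delta(S_{s+1},u_s)$, then $W^\dagger$.
3. For AND, construct $K$ from (8) and return $K,\ G,\ K$.
4. For controlled-$U$, construct $B$ and $E$ as in Theorem 2 and return $B^\dagger,\ G,\ E,\ G^\dagger,\ E^\dagger,\ B$.

### 2.3 Composing Quantum Gates using RELAY-*n* Operators

*Boolean operators.* NAND, OR, NOR, and products with negated inputs follow from Theorem 1 by adding X gates. Their CNOT count is (7).

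*Fredkin gate.* Choose $y\in S_0$, and place a CNOT gate from $u_0$ to $y$ on each side of the AND operator. Up to relative phases, this swaps $y$ and $u_0$ when all other inputs are 1. It adds two CNOT gates to (7).

*Controlled-V and controlled-V† gates.* Take $U=\mathrm{RX}(\pm\pi/2)$ in Theorem 2. The result is the desired gate up to a phase on the inputs alone.

*Exact MCZ and Toffoli gates.* As in [7], take $U=-I$. The out qubit is then unaffected, so it can be a dirty ancilla, and the inputs undergo an exact multi-controlled-Z (MCZ) gate. Two H gates on one input turn this into an exact Toffoli gate. With $k$ controls, its CNOT count is (9) for $m=k+1$.

*The GALA-n AND operator itself.* Its core in [1] is the circuit of Lemma 3 on all $m$ inputs, with opposite angles and without the last CNOT gate, which would come from the input $\mathrm{in}_0$. Including its two H gates, it equals

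$$H\,X^{\mathrm{in}_0}(iZ)^{\mathrm{AND}(x)}H=Z^{\mathrm{in}_0}(iX)^{\mathrm{AND}(x)}.$$

Place $\mathrm{in}_0$ in $S_0$ and take $U=iX$. One CNOT gate beyond (9) then reproduces this operator with all its phases.

### 2.4 Transpilation Quantum Cost

The layout enters (7) and (9) only through the spine length $s$, and more neighbors allow a shorter spine. As in [1], the designer chooses the placement of the qubits. The lattices below are assumed large enough to contain that placement.

***Theorem 3.*** *For every $n\ge5$, with $m=n-1$, relay layouts exist with the lengths and CNOT counts in Table 3.*

Table 3. CNOT counts of RELAY-*n* operators.

| Connectivity | Length $s$ | Relative-phase AND | Exact controlled-SU(2) |
|---|---|---|---|
| All-to-all | $\lceil m/3\rceil-2$ | $2\lceil 7m/3\rceil-10$ | $4\lceil 7m/3\rceil-24$ |
| Square lattice | $\lceil m/3\rceil-1$ | $2\lceil 7m/3\rceil-8$ | $4\lceil 7m/3\rceil-20$ |
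| Heavy-hex lattice | $\lceil 2m/3\rceil-2$ | $2\lceil 8m/3\rceil-10$ | $4\lceil 8m/3\rceil-24$ |

*Proof.* Non-spine qubits can be deleted from a relay layout one at a time, provided that $S_0$ and $S_{s+1}$ each keep two qubits. This continues down to $\max(4,s+3)$ inputs. In every row of Table 3, $\max(4,s+3)\le m$ for $m\ge4$. It therefore suffices to give a layout of the stated length with at least $m$ inputs.

1. *All-to-all.* Give every set three qubits. There are $3s+6\ge m$ inputs.
2. *Square lattice.* Here $s\ge1$. Place the spine along a row. For $j<s$, let $S_j$ consist of $u_{j+1}$ and the qubits above and below $u_j$. Let $S_s=\emptyset$, and let $S_{s+1}$ consist of the three neighbors of $u_s$ other than $u_{s-1}$. There are $3s+3\ge m$ inputs.
3. *Heavy-hex lattice.* Again $s\ge1$. Along an interior row, every second qubit has its own "bridge" neighbor outside the row. Place the spine along such a row so that $u_s$ has a bridge. For $j<s$, let $S_j$ consist of $u_{j+1}$ and the bridge of $u_j$, if there is one. Add the row qubit preceding $u_0$ to $S_0$. Let $S_s=\emptyset$, and let $S_{s+1}$ consist of the bridge of $u_s$ and the row qubit following $u_s$. The inputs are $s+2$ row qubits and $\lfloor s/2\rfloor+1$ bridges. Their total is $\lfloor 3s/2\rfloor+3\ge m$.

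Substituting each $s$ into (7) and (9) gives the counts. □

The transpilation quantum cost of [1] is $\mathrm{TQC}=N_1+N_2+XC+D$. Its four terms are the numbers of native single-qubit gates, native double-qubit gates, and SWAP gates, and the depth.

For RELAY-*n*, $XC=0$ and $N_2$ is given by Table 3. This remains true for native ECR or CZ gates, since each equals a CNOT gate up to single-qubit gates.

After adjacent single-qubit gates are merged, at most $2N_2+n$ of them remain. Each needs at most five native gates, in the pattern RZ, $\sqrt X$, RZ, $\sqrt X$, RZ. Thus $N_1\le10N_2+5n$ and $D\le N_2+5(N_2+1)$, so

$$\mathrm{TQC}\le17N_2+5n+5=O(n). \tag{10}$$

In comparison, the GALA-*n* circuit has $N_2+D\ge2^n-2$ before any routing.

## 3 CASE STUDIES AND RESULTS

All numbers in this section are evaluated from the formulas above. No simulation, transpiler run, or hardware experiment was performed.

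As a first case, consider $n=10$ on the 127-qubit `ibm_brisbane` layout used in [1]. Take the physical qubits $20,21,22,23,24$ as the spine, with qubit 20 as the out qubit, and set

$$S_0=\{19,21,33\},\quad S_1=\{22\},\quad S_2=\{15,23\},\quad S_3=\{24\},\quad S_4=\emptyset,\quad S_5=\{25,34\}.$$

The four cells cost $3+5+3+1=12$ CNOT gates, so the core costs $2\cdot12+4=28$. The AND operator then costs $28+2\cdot5=38$, and any exact controlled-SU(2) gate costs $2\cdot28+2\cdot8=72$. GALA-10 has 511 CNOT gates before routing.

As a second case, consider Clifford+T circuits with all-to-all connectivity. Take $|S_0|=|S_{s+1}|=2$ and $s=\lceil(m-4)/3\rceil$, which exceeds the length in Table 3 by at most one. The reflection $F$ then does not occur.

Since $P=TXT^\dagger$, and $H$ and $Q$ are Clifford conjugates of $P$, each controlled $H$, $P$, or $Q$ uses two T or T† gates. Hence a cell with $k$ tested qubits uses $4k$ of them, each $\Delta$ uses four, and $K$ uses six. The T-count of the AND operator is

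$$8(m-4)+4+12=8(m-2),$$

which equals the count in [6].

For $U=-I$, take $\theta=\pi/2$ and $B=I$, with $A$ a Clifford gate. The T-count is $2\bigl(8(m-4)+4\bigr)+8=16m-48$. For an exact Toffoli gate with $k=m-1$ controls, this is $16k-32$, which equals the count in [7].

Table 4 compares CNOT counts for several sizes. The earlier circuits are counted without any routing cost.

Table 4. CNOT counts of ancilla-free *n*-bit operators.

| Operator | Construction | $n=7$ | $n=10$ | $n=16$ | $n=31$ | Leading term |
|---|---|---|---|---|---|---|
| Relative-phase AND | GALA-*n* [1] | 63 | 511 | 32767 | $2^{30}-1$ | $2^{n-1}$ |
| | Silva and da Silva [10] | 40 | 58 | 94 | 184 | $6n$ |
| | RELAY-*n*, heavy-hex | 22 | 38 | 70 | 150 | $16n/3$ |
| | RELAY-*n*, all-to-all | **18** | **32** | **60** | **130** | $14n/3$ |
| Exact controlled-SU(2) | Zindorf and Bose [7] | 40 | 76 | 148 | 328 | $12n$ |
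| | RELAY-*n*, heavy-hex | 40 | 72 | 136 | 296 | $32n/3$ |
| | RELAY-*n*, all-to-all | **32** | **60** | **116** | **256** | $28n/3$ |

These results lead to the following key points.

1. With all-to-all or square-lattice connectivity, both leading coefficients fall by $2/9$ of their previous values. On the heavy-hex lattice, they fall by $1/9$.
2. The exact RELAY-*n* count is below the all-to-all count $12m-32$ for every $m\ge6$ on the square lattice, and for every $m\ge9$ on the heavy-hex lattice.
3. The coefficients $14/3$ and $28/3$ are reached without increasing the T-counts of [6, 7].
4. RELAY-*n* has linear depth, so the logarithmic-depth circuits of [9, 10] are shallower for large $n$ with all-to-all connectivity. Since [10] targets depth, part of the gap at small $n$ comes from its additive constant.
5. The saving requires spine qubits with at least three neighbors, so no improvement is claimed on a line. The $6n+O(1)$ count for exact Toffoli gates with *clean* ancillas is also not improved.

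## 4 CONCLUSION

Earlier ladders for *n*-bit controlled gates spend three CNOT gates on each input in each sweep. The RELAY-*n* architecture allows every rung to add Boolean terms that do not involve the signal passed along the ladder. These terms end as a phase on the inputs, which is permitted in a relative-phase gate and cancels in an exact gate. With this freedom, one rung tests three inputs using seven CNOT gates.

It follows that (i) a relative-phase *n*-bit Toffoli gate needs fewer than $14n/3$ CNOT gates and no ancilla, (ii) an exact multi-controlled SU(2) gate needs fewer than $28n/3$ and no ancilla, and (iii) an exact *n*-bit Toffoli gate needs fewer than $28n/3$ with one dirty ancilla. The square lattice supports these bounds without SWAP gates, and the heavy-hex lattice supports $16n/3$ and $32n/3$. Each cell is optimal for its size among circuits whose gates all point to one target. Whether larger cells, or cells with several targets, can lower the cost below $7/3$ per input remains open.
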